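\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\DLM}{\textsc{Dlm}\xspace}
\newcommand{\MTLM}{\textsc{Mtlm}\xspace}
\newcommand{\REP}{\textsc{Replay}\xspace}
\newcommand{\CALG}{C_\textnormal{ALG}}
\newcommand{\COPT}{C_\textnormal{OPT}}

\title{Plan now, move later: A short proof that file migration is 4-competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bienkowski, Byrka and Mucha (ICALP 2017) gave a deterministic 4-competitive
algorithm for online file migration. It chooses between phases of two lengths,
and its parameters and analysis were extracted from a linear program. We prove
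their theorem with a different algorithm, in which all phases are alike: it
computes a two-point schedule for the phase that has just ended and replays it
in the next one. The analysis is a few lines of triangle inequalities, has no
case distinction, and is valid for every file size~$D$. As a by-product, the
same argument applied to longer schedules gives the ratio $3.904+1/D$.
\end{abstract}

\section{Introduction}

Suppose that the processors of a network share a large file, of which only one
copy exists. Each access costs the distance between the accessing processor and
the file. The file can be brought closer to its users, but transferring all of
it is far more expensive than a single access. The \emph{file migration} (or
\emph{page migration}) problem of Black and Sleator~\cite{BS89} asks when and
where to move the file if future accesses are unknown.

\subsection{The Model}

We are given a metric space $(\X,d)$, a positive integer $D$ (the size of the
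file), and the initial position of the file. In every step, a request $r\in\X$
arrives. An algorithm whose file is at $v$ pays $d(v,r)$ to serve it, and may
then move the file to any point $v'$ for $D\cdot d(v,v')$. An online algorithm
\ALG is \emph{$c$-competitive} if $\CALG(\I)\le c\cdot\COPT(\I)+\gamma$ for all
inputs~$\I$. Here $\CALG$ is the cost of \ALG, $\COPT$ is the cost of an optimal
offline algorithm \OPT with the same initial position, and $\gamma$ does not
depend on~$\I$.

\subsection{Previous Work}

Black and Sleator~\cite{BS89} proved a deterministic lower bound of $3$ and
matched it on trees and uniform metrics. For general metrics,
Matsubayashi~\cite{Mat15} raised the lower bound to $3+\Omega(1)$. With
randomization, the ratio $3$ is attainable on every metric against
adaptive-online adversaries, as shown by Westbrook~\cite{Wes94}.

The deterministic algorithms for general metrics and general $D$ work in
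phases. They stand still during a phase and then move to a point minimizing a
weighted sum of distances. In this way Awerbuch, Bartal and Fiat~\cite{ABF93}
obtained the ratio $7$, and Bartal, Charikar and Indyk~\cite{BCI01} obtained
$4.086$ with their algorithm \MTLM.

The best bound known to us is $4$. It is achieved, for $D$ divisible by $4$, by
the algorithm \DLM of Bienkowski, Byrka and Mucha~\cite{BBM19}. After $1.75\,D$
steps, \DLM tests whether to end the phase or to prolong it to $2.25\,D$ steps.
The two outcomes use different objective functions and are analyzed separately,
with the phase cut into two or three parts of unequal lengths and with
coefficients read off from the dual of a factor-revealing LP. We know of no
simpler proof. The same paper shows that algorithms that move only at the ends
of fixed-length phases cannot beat $4.086$, in a model where the adversary may
change the graph between phases.

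\subsection{Our Contribution}

We give a short, self-contained proof of the main result of~\cite{BBM19}, with
no divisibility assumption.

\begin{theorem}
\label{thm:four}
For every metric space and every $D$, file migration admits a deterministic
4-competitive algorithm.
\end{theorem}

Our algorithm uses phases of fixed length $2D$ and a single objective function.
The new ingredient is that it decides on \emph{two} moves at the end of a phase,
and postpones the second one to the middle of the next phase. This puts it
outside the class covered by the lower bound of~\cite{BBM19}, and it removes the
need for a test and for two kinds of phases. The whole proof is in
Section~\ref{sec:four}.

Several tools are inherited. Moving to a minimizer, and comparing it with a
position of \OPT in the analysis, goes back to~\cite{ABF93,BCI01}. The bracket
notation is from~\cite{BBM19}. Lemma~\ref{lem:opt} is a special case of a lemma
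of~\cite{BBM19}, which builds on~\cite{BCI01}; we include its proof.

Section~\ref{sec:slow}, which is not needed for Theorem~\ref{thm:four}, shows
that the same argument goes below~$4$. Let $c_1\approx 2.214$ be the positive
root of $c^3-4c-2=0$, and let $\rho=3+2/c_1<3.904$.

\begin{theorem}
\label{thm:slow}
For every metric space and every $D$, file migration admits a deterministic
$(\rho+1/D)$-competitive algorithm. This ratio is less than $4$ for $D\ge 11$.
\end{theorem}

\subsection{Other Related Work}

Following an offline schedule is a familiar idea in other settings. Indyk et
al.~\cite{IMMR20} migrate the file along a schedule that is optimal for a
\emph{predicted} input, and delay it to gain robustness. Algorithms with
lookahead often plan one window at a time; see, e.g., Lin, Goel and
Wierman~\cite{LGW19}. Our algorithm has no information about the future, and in
effect uses the last phase as a prediction of the next one. For two-state task
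systems, Azar, Feige and Nath~\cite{AFN07} showed that a variant of the work
function algorithm repeats the migrations of the optimum at shifted times. For
other variants of file migration, see the survey~\cite{Bie12}.

\section{4-Competitive Algorithm Replay}
\label{sec:four}

To see why postponing a move helps, consider two points at distance $1$, as in
the linear play of~\cite{BBM19}. The file is at one of them. A phase of length
$2D$ starts with requests at that point and ends with $tD$ requests at the
other, where $1<t<4/3$. If we move at once, the requests may return, and we pay
$(t+4)D$ against $tD$. If we wait for another phase, they may stay, and we pay
$(t+3)D$ against $D$. Both ratios exceed~$4$. Moving in the middle of the next
phase reduces our costs to $(t+3)D$ and $(t+2)D$, respectively, and both ratios
drop below~$4$.

\subsection{Notation}

A \emph{block} is a sequence of $D$ consecutive requests. For points $u,v$ and a
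block $R$, let
\[
  [u,v]=D\cdot d(u,v), \qquad [v,R]=[R,v]=\sum_{r\in R}d(v,r).
\]
These are the costs of moving from $u$ to $v$ and of serving $R$ from $v$. A
longer bracket stands for the sum over consecutive pairs, e.g.,
$[u,R,v,u]=[u,R]+[R,v]+[v,u]$. Summing the triangle inequality over $r\in R$
gives
\[
  [u,v]\le[u,R,v] \qquad\text{and}\qquad [u,R]\le[u,v,R],
\]
so a block can be treated like a point.

\subsection{Algorithm Definition}

Algorithm \REP divides the input into phases, each made of two blocks $R$ and
$S$. It enters a phase with a \emph{plan}, which is a pair of points $(p,q)$. It
serves $R$ from $p$, moves to $q$, and serves $S$ from $q$. Then it chooses as
its next plan a minimizer $(p',q')$ of
\[
  f(u,v)=[q,u,v]+[u,R]+\tfrac12\,[v,R]+\tfrac32\,[v,S],
\]
and moves to $p'$. In the first plan, both points are the initial position of
the file.\footnote{In an infinite space the minimum need not be attained. We
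then take, in the $k$-th phase, a plan within $2^{-k}$ of the infimum. This adds
at most $2^{-k}$ to the bound for that phase, and at most $1$ to the total. The
same applies in Section~\ref{sec:slow}.}

In words, $f(u,v)$ is what the plan $(u,v)$ would have cost on the phase just
seen, starting from $q$, plus the penalty $\frac12([v,R]+[v,S])$ for ending far
from the requests.

\subsection{Replay Analysis: Preliminaries}

On each block, \OPT pays at least half the perimeter of the triangle formed by
the block and its own first and last positions.

\begin{lemma}
\label{lem:opt}
If \OPT is at $x$ before a block $R$ and at $y$ after it, then
$[x,R,y,x]\le 2\cdot\COPT(R)$.
\end{lemma}

\begin{proof}
During $R$, let \OPT travel a total distance $L$ and pay $A$ for serving the
requests, so that $\COPT(R)=DL+A$. A request $r$ is served from some point $o$
on the route from $x$ to $y$, and thus $d(x,r)+d(r,y)\le L+2\,d(o,r)$. Summing
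over the $D$ requests gives $[x,R,y]\le DL+2A$. It remains to add $[y,x]\le DL$.
\end{proof}

We pay for the moves of a plan as soon as it is chosen. That is, we charge a
phase with
\[
  C=[p,R]+[q,S]+[q,p',q'].
\]
The first plan involves no movement, so these charges cover the cost of \REP.
Between phases, if the plan is $(p,q)$ and \OPT is at $x$, the potential is
\[
  \Phi=[p,x]+2\,[q,x].
\]

\subsection{Replay Analysis: Proof for a Phase}

\begin{lemma}
\label{lem:phase}
Let $\Phi$ and $\Phi'$ be the potentials before and after a phase with blocks
$R$ and $S$. Then $C+\Phi'\le\Phi+4\cdot\COPT(R)+4\cdot\COPT(S)$.
\end{lemma}

\begin{proof}
Let $x$, $y$ and $z$ be the positions of \OPT at the beginning, in the middle
and at the end of the phase. We bound the new potential by paths through the
requests:
\[
  \Phi'=[p',z]+2\,[q',z]\le[p',R,z]+\tfrac12\,[q',R,z]+\tfrac32\,[q',S,z].
\]
Together with $[q,p',q']$, the first edges of these paths make up $f(p',q')$.
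Hence
\[
  C+\Phi'\le[p,R]+[q,S]+f(p',q')+\tfrac32\,[R,z]+\tfrac32\,[S,z].
\]
Now we use $f(p',q')\le f(x,y)$ and route $[p,R]$, $[q,S]$ and $[R,z]$ along the
positions of \OPT:
\begin{align*}
  C+\Phi'
  &\le[p,x,R]+[q,x,y,S]
    +\Bigl([q,x,y]+[x,R]+\tfrac12\,[y,R]+\tfrac32\,[y,S]\Bigr)\\
  &\qquad+\tfrac32\,[R,y,z]+\tfrac32\,[S,z]\\
  &=\Phi+2\,[x,R,y,x]+\tfrac32\,[y,S,z,y]+[y,S].
\end{align*}
A side of a triangle is at most half its perimeter, i.e.,
$[y,S]\le\frac12\,[y,S,z,y]$. Applying Lemma~\ref{lem:opt} to $R$ and to $S$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Complete the last phase with requests at the final position of \OPT. They are
free for \OPT and do not lower the cost of \REP. Now sum Lemma~\ref{lem:phase}
over all phases. The potential is initially zero and never negative, so the
theorem follows.
\end{proof}

\section{Longer Plans and a Ratio Below 4}
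\label{sec:slow}

We now let a plan prescribe a separate position for each step, and we repeat the
proof of Lemma~\ref{lem:phase}.

\subsection{Algorithm Definition}

Phases have $n=\lfloor c_1D\rfloor$ steps. Let $N=n+D$ and $b=N/n$. A plan is a
sequence of points $P=(p_1,\dots,p_n)$, and the $i$-th request $r_i$ of the
phase is served from $p_i$. To match positions with requests, we lay both out on
the interval $(0,N]$:
\[
  P(t)=p_{\min\{\lceil t\rceil,\,n\}}, \qquad r(t)=r_{\lceil t/b\rceil}.
\]
Thus each request occupies length $b$, each position occupies length $1$, and
the last position occupies an additional length $D$. The first plan stays at the
initial point. At the end of a phase, the next plan $P'$ is chosen to minimize,
over all plans $U=(u_1,\dots,u_n)$,
\[
  f(U)=[p_n,u_1,\dots,u_n]+\int_0^N d\bigl(U(t),r(t)\bigr)\,dt.
\]
(For $n=2D$ and plans constant on each block, this is the function used by
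\REP.)

\subsection{Analysis}

We charge a phase with $C=\sum_{i=1}^n d(p_i,r_i)+[p_n,p'_1,\dots,p'_n]$. When
the plan is $P$ and \OPT is at $x$, the potential is
\[
  \Phi=\int_0^N d\bigl(P(t),x\bigr)\,dt=\sum_{i=1}^n d(p_i,x)+[p_n,x].
\]

\begin{lemma}
\label{lem:slow}
Let $c=n/D$. In every phase, $C+\Phi'-\Phi$ is at most $3+2/c$ times the service
cost of \OPT plus $1+c+c/(1+c)+1/D$ times its migration cost.
\end{lemma}

\begin{proof}
Let \OPT serve $r_i$ from $x_i$ and end the phase at $x_{n+1}$. Write
$x(t)=x_{\lceil t/b\rceil}$, and let $U$ be the plan with $u_j=x(j)$ for
$j=1,\dots,n$. It follows the route of \OPT, slowed down by the factor $b$. We
bound $\Phi'$ by paths through $r(t)$, use $f(P')\le f(U)$, and then route all
distances through the positions of \OPT:
\begin{align*}
  C+\Phi'
  &\le\sum_{i=1}^n d(p_i,r_i)+f(U)+b\sum_{i=1}^n d(r_i,x_{n+1})\\
  &\le\Phi+(1+2b)\sum_{i=1}^n d(x_i,r_i)+M,
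\end{align*}
where
\[
  M=\sum_{i=1}^n d(x_1,x_i)+b\sum_{i=1}^n d(x_i,x_{n+1})
    +[x_1,u_1,\dots,u_n]+\int_0^N d\bigl(U(t),x(t)\bigr)\,dt.
\]
As $1+2b=3+2/c$, it remains to bound $M$.

Each distance in $M$ is between two positions of \OPT, and we bound it by the
length of the route of \OPT between them. We count the resulting coefficient of
$d(x_\ell,x_{\ell+1})$, for $1\le\ell\le n$. The two sums contribute $n-\ell$
and $b\ell$. For the other two terms, note that this move lies between $x(t)$
and $x(t')$ if and only if exactly one of $t,t'$ exceeds $b\ell$, and that
$U(t)=x(\min\{\lceil t\rceil,n\})$.
\begin{itemize}
\item If $b\ell<n$, the bracket contributes at most $D$, because its points
  appear in order along the route. In the integral, only $t\in(b\ell-1,b\ell]$
  can contribute. The coefficient is therefore at most
  $N+(b-1)\ell+1\le N+n-n/b+1$.
\item If $b\ell\ge n$, the bracket contributes nothing and the integral
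  contributes $N-b\ell$. The coefficient is $N+n-\ell\le N+n-n/b$.
\end{itemize}
Finally, $N+n-n/b+1=D\cdot\bigl(1+c+c/(1+c)+1/D\bigr)$, while \OPT pays
$D\cdot d(x_\ell,x_{\ell+1})$ for this move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The equation defining $c_1$ is equivalent to $3+2/c_1=1+c_1+c_1/(1+c_1)$. We
have $2\le c\le c_1$ and $c_1-c<1/D$, so both factors in Lemma~\ref{lem:slow}
are at most $\rho+1/D$. We sum over the phases as in the proof of
Theorem~\ref{thm:four}.
\end{proof}

\section{Conclusions}

Phases of fixed length suffice to reach the ratio $4$, and even to beat it, once
the moves decided in one phase may be spread over the next. The optimal
deterministic ratio for large $D$ remains open, between $3+\Omega(1)$ and
$3.904$. A natural next step is to combine postponed moves with the adaptive
phase lengths of~\cite{BBM19}.

\end{document}
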